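# A weighted meta-theorem and a complexity trichotomy for mim-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance neighborhood logic with acyclicity and connectivity constraints (A&C DN) describes vertex-weighted optimization problems that are solvable in polynomial time given a layout of bounded mim-width [Bergougnoux, Dreier and Jaffke, SODA 2023]. We extend this meta-theorem to exact counting, to weights that depend on distances, and to weights on edges, and we determine exactly which edge weights can be allowed. The criterion is that every $2\times2$ submatrix of the weight matrix without zero entries has rank one.

This yields a complete classification of the partition functions $Z_H$ of nonnegative symmetric matrices $H$, parameterized by the mim-width $w$ of a given layout. Each of them is polynomial on all graphs, or computable in time $n^{O(w)}$ but W[1]-hard, or #P-hard already at constant linear mim-width. In the middle case the exponent is optimal up to a factor $\log w$ under the Exponential Time Hypothesis (ETH). We also show that every edge cost violating the criterion, and every ultimately periodic counting operator that the logic does not already define, makes the logic NP-hard at linear mim-width four.

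## 1 Introduction

An algorithmic meta-theorem is most informative when it comes with a converse. For mim-width, Bergougnoux, Dreier and Jaffke [4] proved that every problem expressible in A&C DN logic is solvable in time $n^{O(w)}$ on a layout of width $w$. They also exhibited three extensions of the logic that are NP-hard at constant width. One of them refers to edges and expresses Max Cut.

This leaves a large family of problems unclassified. Suppose that the vertices are labeled from a finite set and each edge contributes a weight determined by the labels of its endpoints. This is the setting of binary valued constraint satisfaction and of spin systems. For a symmetric matrix $H$ indexed by a finite set $\Sigma$, the counting version asks for the *partition function*
$$Z_H(G)=\sum_{\sigma\colon V(G)\to\Sigma}\ \prod_{uv\in E(G)}H_{\sigma(u)\sigma(v)}.$$

On graphs of bounded clique-width, a dynamic program over label counts evaluates every $Z_H$ in polynomial time. On general graphs, almost every $Z_H$ is #P-hard [8, 10]. We locate the boundary for mim-width, which lies strictly between these two.

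### 1.1 Weighted distance neighborhood logic

We take weights in a *semifield* $K$, that is, a commutative semiring with $0\ne1$ in which every nonzero element is invertible. The rationals give counting, and $(\mathbb Q\cup\{\infty\},\min,+)$ gives optimization.

A matrix $H$ over $K$ is **locally rank one** if
$$H_{ab}H_{a'b'}=H_{ab'}H_{a'b}\qquad\text{whenever all four entries are nonzero.}$$
The *support* of $H$ is the set of positions of its nonzero entries. Every $0/1$ matrix is locally rank one. So is the weighted adjacency matrix of a loopless graph without $4$-cycles. Such a matrix need not factor as $\alpha_a\beta_b$ on its support, as a $6$-cycle with generic weights shows.

Fix a finite label set $\Sigma$, an integer $d\ge2$, and a family $\mathcal G$ of subsets of $\Sigma$. Let $\sigma\colon V(G)\to\Sigma$ be a labeling. The *profile* $\pi_v(\sigma)$ of a vertex $v$ lists, for each label $a$, the $d$ smallest finite distances from $v$ to vertices $u\neq v$ labeled $a$. Distances are listed with multiplicity, and the list is shorter if there are fewer such vertices. The *weight* of $\sigma$ is
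$$\operatorname{wt}(\sigma)=\prod_{v\in V(G)}\omega_v\bigl(\sigma(v),\pi_v(\sigma)\bigr)\ \prod_{uv\in E(G)}H^{uv}_{\sigma(u)\sigma(v)}.$$

The vertex weights $\omega_v$ are arbitrary. They are given as tables, which have polynomial size. Each edge has its own matrix, with $H^{vu}$ the transpose of $H^{uv}$. We call the edge weights *admissible* if all these matrices are locally rank one and have the same symmetric support.

The *summary* of $\sigma$ records

- the number of vertices with each label, and
- for every $\Gamma\in\mathcal G$, the number of components of $G[\sigma^{-1}(\Gamma)]$ and whether this graph is acyclic.

### 1.2 Results

**Theorem 1.1.** *Fix $\Sigma$, $d$ and $\mathcal G$. There is an algorithm that, given an $n$-vertex graph with a layout of mim-width $w\ge1$, vertex weights and admissible edge weights, computes for every summary the total weight of the labelings with that summary. It takes $n^{O(w)}$ steps if $\mathcal G=\emptyset$, and $n^{O(w^2)}$ steps otherwise.*

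An operation in $K$ counts as one step. Over the rationals, a fixed number field, or $(\min,+)$, all intermediate values have polynomial bit length.

**Corollary 1.2.** *Let $\psi(X_1,\dots,X_k)$ be a fixed Boolean combination of A&C DN atoms. Let the weight of a vertex depend on its membership in the sets $X_i$ and on its distances to the $d$ nearest other members of each $X_i$. Let the edges carry admissible weights indexed by the memberships of their endpoints. Then the total weight of all tuples satisfying $\psi$ is computable in $n^{O(w^2)}$ steps, and in $n^{O(w)}$ steps if $\psi$ has no connectivity or acyclicity atom.*

Our main result shows that local rank one is the exact condition. A nonnegative symmetric matrix is *block-rank-one* if its support is a disjoint union of blocks $T\times T$ and $(P\times Q)\cup(Q\times P)$ on pairwise disjoint index sets, and each of the submatrices on $T\times T$ and $P\times Q$ has rank one. Every such matrix is locally rank one.

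**Theorem 1.3.** *Let $H$ be a symmetric matrix with nonnegative algebraic entries. Consider the problem of computing $Z_H(G)$ for a simple graph $G$ given with a layout of mim-width $w$.*

1. *If $H$ is block-rank-one, the problem is solvable in polynomial time on all graphs.*
2. *If $H$ is locally rank one but not block-rank-one, the problem is solvable in time $n^{O(w)}$. It is W[1]-hard parameterized by $w$, and under the ETH it has no algorithm running in time $f(w)\,n^{o(w/\log w)}$ for a computable function $f$.*
3. *If $H$ is not locally rank one, there is a constant $c_H$ such that the problem is #P-hard even for $w\le c_H$.*

*The lower bounds hold for linear layouts and use Turing reductions.*

Item 1 is due to Bulatov and Grohe [8]. Items 2 and 3 split their hard case in two.

### 1.3 Applications and relationship to other work

**Counting.** Corollary 1.2 counts connected dominating sets, feedback vertex sets, induced trees and acyclic colorings with a fixed number of colors, with arbitrary vertex weights. Theorem 1.1 also counts vertex sets by their size and their number of components. The hard-core model, the Widom–Rowlinson model and $q$-colorings for $q\ge3$ fall under item 2 of Theorem 1.3. The Ising and Potts models at finite temperature with nonzero interaction fall under item 3.

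**Optimization.** Over $(\min,+)$, existentially quantified sets can be treated as free variables of cost zero. So Corollary 1.2 applies to all A&C DN formulas. Since the weight of a vertex may be any function of its distance to the solution, it solves $k$-Median, $k$-Means and Facility Location in the shortest-path metric of an unweighted graph in time $n^{O(w)}$, with $k$ part of the input. It also finds minimum-cost homomorphisms to any fixed loopless graph without $4$-cycles, under arbitrary vertex and edge costs.

**Earlier work.** The meta-theorem of [4] builds on the algorithms of Bui-Xuan, Telle and Vatshelle [7] and of Bergougnoux and Kanté [5]. It concerns optimization with vertex weights, and each of its terms refers to one radius.

Gonzalez and Mann [13] allow local weights that depend on capped neighbor counts, and they point out that Max Cut escapes this restriction. Sæther, Telle and Vatshelle [19] solve #SAT and weighted MaxSAT on formulas of bounded mim-width. Carbonnel, Romero and Živný [9] study Max-CSP under restrictions on the constraint hypergraph, which are different from restrictions on the graph of a binary instance.

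The classification of partition functions goes back to Dyer and Greenhill [10] and Bulatov and Grohe [8]. It has been carried over to bounded degree by Govorov, Cai and Dyer [14], and to planar graphs by Liu and Meng [17]. We are not aware of an earlier classification for mim-width.

**What is not proved here.** All our algorithms need the layout as input, and finding an optimal layout is para-NP-hard [3]. We do not settle whether exact counting is polynomial on graphs of bounded mim-width when no layout is given. With connectivity or acyclicity our exponent is quadratic in $w$, whereas [4] achieves a linear exponent for vertex-weighted optimization. We also do not classify matrices with negative entries.

### 1.4 Tightness of the results

The same boundary governs optimization, where the hard instances have width bounded by an absolute constant. For $S\subseteq\mathbb N$, let $N_S(t)$ denote the set of vertices whose number of neighbors in $t$ belongs to $S$.

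**Theorem 1.4.**

1. *Let $c$ be a symmetric matrix over $\mathbb Q\cup\{\infty\}$ with four finite entries satisfying $c_{ab}+c_{a'b'}\ne c_{ab'}+c_{a'b}$. Then minimizing the sum of vertex costs and edge costs $c$ over the labelings that satisfy a DN formula of constant length is NP-hard, given a linear layout of mim-width at most $3$.*
2. *Let $S$ be ultimately periodic, and neither finite nor cofinite. Then model checking DN extended by $N_S$ is NP-hard for formulas of constant length, given a linear layout of mim-width at most $4$.*

Every other cost matrix is covered by Corollary 1.2. For finite or cofinite $S$, the operator $N_S$ is already definable in DN. The special case of parity in item 2 was proved in [4], with the stronger width bound $1$.

### 1.5 Techniques

The algorithm assigns to every labeling, at every node of the layout, two small sets of labeled vertices. One reproduces the effect of the inside on the outside, and the other does the reverse. Both are chosen by a fixed recursive rule, so every labeling is counted once. Indexing tables by an inside and an outside class follows [7, 19]. That small sets preserve all distances at once follows from the parity argument that Jaffke, Kwon, Strømme and Telle [15] used for graph powers.

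Our outside vertices really belong to the solution, so connectivity and cycles can be tracked through them. Real boundary vertices play a related role in [6, 16].

Equivalent partial labelings can give different weights to the edges across a cut. The key observation is that, under local rank one, their ratio does not depend on the completion as long as the completion stays in one class. One correction factor per transition then suffices.

For the lower bounds we pin a constant number of vertices, using the graph-algebra argument of Lovász [18]. Adjacency to the pins confines labels to maximal bicliques of the support. One such biclique, used on the bipartite complement of a sparse graph, simulates the entrywise inverse of a submatrix of $H$. Two consecutive bicliques simulate the independence polynomial. Complements of sparse graphs are a standard source of hardness for mim-width [2, 4], and interpolation is used as in [8, 10].

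## 2 Preliminaries

**Graphs and layouts.** Graphs are finite and simple. We write $\overline A=V(G)\setminus A$ and $N(Y)=\bigcup_{v\in Y}N(v)$. Let $\operatorname{mim}(A)$ be the size of a largest induced matching in the bipartite graph formed by the edges between $A$ and $\overline A$.

A *layout* is a rooted binary tree whose leaves are the vertices of $G$. We write $V_x$ for the set of leaves below a node $x$. The mim-width of the layout is $\max_x\operatorname{mim}(V_x)$.

The *width* of a vertex order is the maximum of $\operatorname{mim}(A)$ over its prefixes $A$. An order of width $w\ge1$ gives a linear layout of mim-width $w$. Inserting $k$ new vertices increases the width by at most $k$. To bound the width, we may split the edges into classes and bound the contribution of each class to an induced matching.

**The logic.** Terms of DN are built from set variables, vertex colors and $\emptyset$ by Boolean set operations and by the operators $N^r_j$. Here $N^r_j(t)$ is the set of vertices $v$ for which at least $j$ vertices of $t\setminus\{v\}$ are within distance $r$ of $v$. The atoms are $t=t'$ and $|t|\le m$. A&C DN adds atoms stating that $t$ induces a connected graph, or an acyclic graph.

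Every formula is equivalent to a block of existential set quantifiers followed by a Boolean combination of atoms [4]. As in [4], each number counts as one symbol. Radii and size bounds may depend on the input.

**Known hardness results.** For positive weights $D=(D_a)$, let $Z_{M,D}$ be defined like $Z_M$, with the additional factor $\prod_vD_{\sigma(v)}$.

**Theorem 2.1** ([14, Theorem 3.2]). *Let $M$ be a nonnegative symmetric algebraic matrix that is not block-rank-one, and let $D$ be positive and algebraic. There is a constant $\Delta$ such that computing $Z_{M,D}$ is #P-hard on simple graphs of maximum degree at most $\Delta$.*

**Theorem 2.2** ([1, 11]). *Dominating Set is W[1]-hard parameterized by the width $w$ of a given vertex order. Under the ETH, it has no algorithm running in time $f(w)\,n^{o(w/\log w)}$ for a computable function $f$.*

## 3 Toolkit for dynamic programming algorithms

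A *labeled set* is a partial map from $V(G)$ to $\Sigma$. Profiles are defined for labeled sets just as for labelings, with distances always measured in $G$.

For labeled sets $\alpha,\alpha'$ with domains inside $A$, write $\alpha\equiv_A\alpha'$ if $\pi_v(\alpha)=\pi_v(\alpha')$ for every $v\notin A$. The $d$ smallest members of a union are determined by the $d$ smallest members of its parts. Hence, for disjoint $A$ and $B$,
$$\alpha\equiv_A\alpha'\ \text{ and }\ \beta\equiv_B\beta'\quad\Longrightarrow\quad\alpha\cup\beta\equiv_{A\cup B}\alpha'\cup\beta'.\tag{1}$$

### 3.1 Witnesses

**Lemma 3.1.** *Let $\operatorname{mim}(A)\le w$. For every labeled set $\alpha$ with domain inside $A$, one can compute in polynomial time a restriction $\operatorname{red}_A(\alpha)$ of $\alpha$ that has at most $2dw|\Sigma|$ vertices and satisfies $\operatorname{red}_A(\alpha)\equiv_A\alpha$.*

*Proof.* Let $X\subseteq A$. Choose an inclusion-minimal $R\subseteq X$ with $\operatorname{dist}(v,R)=\operatorname{dist}(v,X)$ for all $v\notin A$. We show that $|R|\le2w$.

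By minimality, each $r\in R$ has a vertex $v_r\notin A$ at finite distance that is strictly closer to $r$ than to any other member of $R$. Every vertex on a shortest path from $r$ to $v_r$ has the same property. So these paths are pairwise disjoint.

Let $a_rb_r$ be the first edge of the path of $r$ that leaves $A$, with $a_r\in A$, and put $t_r=\operatorname{dist}(r,a_r)$. If $a_r$ is adjacent to $b_s$ for some $s\ne r$, then
$$t_s+1<\operatorname{dist}(r,b_s)\le t_r+1\qquad\text{and}\qquad t_r<\operatorname{dist}(s,a_r)\le t_s+2 .$$
Thus $t_r=t_s+1$. The edges $a_rb_r$ with $t_r$ even therefore form an induced matching across the cut, and so do those with $t_r$ odd. This gives $|R|\le2w$.

Now fix a label $a$ and put $X=\alpha^{-1}(a)$. For $i=1,\dots,d$, let $R_i$ be such a set for $X\setminus(R_1\cup\dots\cup R_{i-1})$. If a vertex of $X$ outside all the $R_i$ is within distance $\rho$ of some $v\notin A$, then each $R_i$ contains a vertex within distance $\rho$ of $v$. Hence $R_1\cup\dots\cup R_d$ preserves the $d$ smallest distances from $v$ to $X$. We do this for every label. Minimal sets are found by deleting vertices greedily in a fixed order. ∎

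Fix a layout of mim-width $w$. For a labeling $\alpha$ of $V_x$ we define an *inside witness* $\operatorname{In}_x(\alpha)$. For a labeling $\beta$ of $\overline{V_x}$ we define an *outside witness* $\operatorname{Out}_x(\beta)$.

At a leaf, $\operatorname{In}_x(\alpha)=\alpha$. At the root, the outside witness is empty. If $x$ has children $y$ and $z$, then
$$\operatorname{In}_x=\operatorname{red}_{V_x}(\operatorname{In}_y\cup\operatorname{In}_z),\qquad \operatorname{Out}_y=\operatorname{red}_{\overline{V_y}}(\operatorname{Out}_x\cup\operatorname{In}_z),\tag{2}$$
where each function is applied to the appropriate restriction of the labeling. The definition of $\operatorname{Out}_z$ is symmetric. By (1) and induction, each witness is a restriction of its labeling and is equivalent to it.

Let $\mathcal I_x$ and $\mathcal O_x$ be the sets of values of $\operatorname{In}_x$ and $\operatorname{Out}_x$. They have size $n^{O(w)}$. By (2), a bottom-up pass followed by a top-down pass computes all of them in time $n^{O(w)}$.

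During these passes we store, for each $I\in\mathcal I_x$, one labeling $\alpha_I$ of $V_x$ with inside witness $I$. For each $O\in\mathcal O_x$ we store one labeling $\beta_O$ of $\overline{V_x}$ with outside witness $O$. Each stored labeling is the union of the two stored labelings from which its witness was first produced.

### 3.2 Edge weights across a cut

For labeled sets $\alpha,\beta$ with disjoint domains, let $W(\alpha,\beta)$ be the product of the weights of the edges between the two domains.

**Lemma 3.2.** *Suppose the edge weights are admissible, and let $A$ and $B$ be disjoint. Let $\alpha\equiv_A\alpha'$ be labelings of $A$, and let $\beta\equiv_B\beta'$ be labelings of $B$. Then the four values in the equation below are all zero or all nonzero, and*
$$W(\alpha,\beta)\,W(\alpha',\beta')=W(\alpha,\beta')\,W(\alpha',\beta).$$

*Proof.* A semifield has no zero divisors. So $W(\alpha,\beta)\ne0$ if and only if, for every $v\in B$ and every label $a$ that $\alpha$ gives to a neighbor of $v$, the pair $(a,\beta(v))$ lies in the common support. The set of these labels $a$ can be read from $\pi_v(\alpha)$. Hence replacing $\alpha$ by $\alpha'$ does not change whether the value is zero. The same holds for $\beta$ and $\beta'$.

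Suppose all four values are nonzero, and let $uv$ be an edge with $u\in A$ and $v\in B$. The entries of $H^{uv}$ in rows $\alpha(u),\alpha'(u)$ and columns $\beta(v),\beta'(v)$ are all nonzero. They therefore satisfy the rank-one identity. Multiplying these identities over all edges gives the equation. ∎

## 4 Algorithmic meta-theorem

Throughout this section, $x$ is a node with children $y$ and $z$. We consider a labeling $\alpha=\alpha_y\cup\alpha_z$ of $V_x$ and a witness $O\in\mathcal O_x$, and we put
$$I_y=\operatorname{In}_y(\alpha_y),\quad I_z=\operatorname{In}_z(\alpha_z),\quad O_y=\operatorname{red}_{\overline{V_y}}(O\cup I_z),\quad O_z=\operatorname{red}_{\overline{V_z}}(O\cup I_y).$$
Then $O_y\in\mathcal O_y$, and
$$O_y\text{ is a restriction of }\alpha_z\cup O\text{ with }O_y\equiv_{\overline{V_y}}\alpha_z\cup O.\tag{3}$$
The symmetric statement holds for $O_z$.

### 4.1 Weights

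Let $W(\alpha)$ be the product of the weights of the edges inside the domain of $\alpha$. At every node $x$, define
$$\operatorname{wt}_x(\alpha,O)=W(\alpha)\cdot W(\alpha,\beta_O)\cdot\prod_{v\in V_x}\omega_v\bigl(\alpha(v),\pi_v(\alpha\cup O)\bigr).$$
At the root this equals $\operatorname{wt}(\alpha)$.

**Lemma 4.1.** *There is a value $\kappa\in K$ that depends only on $(I_y,I_z,O)$, is computable in polynomially many steps, and satisfies*
$$\operatorname{wt}_x(\alpha,O)=\kappa\cdot\operatorname{wt}_y(\alpha_y,O_y)\cdot\operatorname{wt}_z(\alpha_z,O_z).$$

*Proof.* By (3), the vertex factors on the two sides agree. So do the factors of the edges inside $V_y$ and inside $V_z$.

Write $\beta=\beta_O$, $\beta_y=\beta_{O_y}$, $\beta_z=\beta_{O_z}$, $\bar\alpha_y=\alpha_{I_y}$ and $\bar\alpha_z=\alpha_{I_z}$. The remaining factor on the left is
$$E(\alpha_y,\alpha_z)=W(\alpha_y,\alpha_z)\,W(\alpha_y,\beta)\,W(\alpha_z,\beta).$$
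We must show that it equals $\kappa\,W(\alpha_y,\beta_y)\,W(\alpha_z,\beta_z)$.

If $E(\bar\alpha_y,\bar\alpha_z)=0$, then $E(\alpha_y,\alpha_z)=0$ by Lemma 3.2, and we take $\kappa=0$. Otherwise, Lemma 3.2 applied to $V_y$ and $V_z$ gives
$$E(\alpha_y,\alpha_z)=\frac{W(\alpha_y,\bar\alpha_z\cup\beta)\;W(\alpha_z,\bar\alpha_y\cup\beta)}{W(\bar\alpha_y,\bar\alpha_z)}.$$

We have $\beta_y\equiv_{\overline{V_y}}\bar\alpha_z\cup\beta$ and $W(\bar\alpha_y,\bar\alpha_z\cup\beta)\neq0$. Applying Lemma 3.2 to $V_y$ and $\overline{V_y}$ shows that $W(\bar\alpha_y,\beta_y)\ne0$ and
$$W(\alpha_y,\bar\alpha_z\cup\beta)=W(\alpha_y,\beta_y)\cdot\frac{W(\bar\alpha_y,\bar\alpha_z\cup\beta)}{W(\bar\alpha_y,\beta_y)}.$$
The symmetric identity holds for $z$. Substituting both proves the claim with
$$\kappa=\frac{E(\bar\alpha_y,\bar\alpha_z)}{W(\bar\alpha_y,\beta_y)\,W(\bar\alpha_z,\beta_z)}.\qquad∎$$

### 4.2 Adding connectivity and acyclicity

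**Lemma 4.2.** *There are functions $\operatorname{st}_x(\alpha,O)$, called states, with the following properties.*

1. *Each takes $n^{O(1)}$ values if $\mathcal G=\emptyset$, and $n^{O(w^2)}$ values otherwise.*
2. *At a leaf, the state is computable in polynomial time. At an inner node, it is computable in polynomial time from $O$, $O_y$, $O_z$, $\operatorname{st}_y(\alpha_y,O_y)$ and $\operatorname{st}_z(\alpha_z,O_z)$.*
3. *At the root, the state determines the summary.*

*Proof.* We define the state recursively. It contains the number of vertices of $V_x$ with each label, and these numbers add up from the children. It also contains the following data for each $\Gamma\in\mathcal G$.

Put $X_x=\alpha^{-1}(\Gamma)$, $P_x=O^{-1}(\Gamma)$ and $F_x=G[X_x\cup P_x]$. Define the same objects at $y$ from $(\alpha_y,O_y)$, and at $z$ from $(\alpha_z,O_z)$. We have $|P_x|=O(w)$. By (3) and $d\ge2$, we have $P_y\subseteq X_z\cup P_x$ and
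$$\min\bigl(2,|N(v)\cap P_y|\bigr)=\min\bigl(2,|N(v)\cap(X_z\cup P_x)|\bigr)\quad\text{for all }v\in V_y.\tag{4}$$
The symmetric statements hold for $z$. In particular, $F_y$ and $F_z$ are induced subgraphs of $F_x$.

**Components.** Call a component of $F_x$ *closed* if it avoids $P_x$. A *piece* is a nonempty set $C\cap V_x$, where $C$ is a component that is not closed. There are at most $|P_x|$ pieces.

A *kernel* of a piece $Y$ is a minimal set $Y'\subseteq Y$ with $N(Y')\setminus V_x=N(Y)\setminus V_x$. Each vertex of a kernel has a neighbor outside $V_x$ that is adjacent to no other vertex of the kernel. So a kernel has at most $w$ vertices. The state stores the number of closed components and one kernel for each piece. At a leaf these are computed directly.

At an inner node, (4) shows that the closed components of $F_y$ and $F_z$ are closed components of $F_x$. The other vertices of $F_x$ are partitioned into the pieces at $y$, the pieces at $z$, and the single vertices of $P_x$. Form an auxiliary graph on these parts, joining two parts if $G$ has an edge between them.

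Each part lies inside one component of $F_x$. Hence the components of the auxiliary graph correspond exactly to the remaining components of $F_x$. The auxiliary graph can also be read from the kernels:

- Two pieces of the same child are never adjacent.
- A piece is adjacent to a vertex of $P_x$ if and only if its kernel is.
- A piece at $y$ is adjacent to a piece at $z$ if and only if their kernels are adjacent. To see this, apply the kernel property first to one piece and then to the other.

Each component of the auxiliary graph that avoids $P_x$ is a new closed component. In every other component, the union of its pieces is a piece at $x$, provided it is nonempty. We obtain a kernel for that piece from the union of the old kernels, by greedy deletion in a fixed order.

**Cycles.** Let $S_x$ be the set of vertices of $X_x$ with at least two neighbors in $P_x$. Let $m_x$ be the number of edges of $F_x$ with an endpoint in $V_x$. The state stores either the pair $(S_x,m_x)$, with $|S_x|\le|P_x|$, or a symbol $\bot$. We use $\bot$ only if $F_x$ has a cycle. At a leaf we store the pair.

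At an inner node, we store $\bot$ if a child does. Otherwise, (4) gives $S_x\subseteq S_y\cup S_z$, so we can compute $S_x$. If $|S_x|>|P_x|$, then $G[S_x\cup P_x]$ has more edges than vertices, and we store $\bot$.

It remains to compute $m_x$. Every edge counted by $m_y$ or $m_z$ is counted by $m_x$. Edges inside $X_y$ or inside $X_z$ contribute exactly once to $m_y+m_z$.

Consider an edge $uv$ with $u\in X_y$ and $v\in X_z\cup P_x$. It is counted by $m_y$ if and only if $v\in P_y$. By (4), this is the case whenever $u\notin S_y$. The symmetric statement holds for $z$. Consequently, every edge that contributes zero or two to $m_y+m_z$ has both endpoints in the known set
$$S_y\cup S_z\cup P_x\cup P_y\cup P_z.$$
We obtain $m_x$ by inspecting the edges inside this set and correcting the sum.

**Conclusion.** The data for $\Gamma$ consist of two polynomially bounded numbers and $O(w)$ sets of size $O(w)$. This gives $n^{O(w^2)}$ possibilities.

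At the root, $P_x$ is empty and every component is closed. If there are $c$ components, then $G[X_x]$ is acyclic if and only if the stored value is not $\bot$ and $m_x=|X_x|-c$. ∎

### 4.3 Proofs of the algorithmic results

*Proof of Theorem 1.1.* For every node $x$, witnesses $I\in\mathcal I_x$ and $O\in\mathcal O_x$, and state $s$, define
$$T_x[I,O,s]=\sum_{\alpha\,:\ \operatorname{In}_x(\alpha)=I,\ \operatorname{st}_x(\alpha,O)=s}\operatorname{wt}_x(\alpha,O).$$
We fill the tables at the leaves directly.

At an inner node we run through all tuples $(O,I_y,I_z,s_y,s_z)$, where $s_y$ and $s_z$ occur at the children with the corresponding witnesses. Such a tuple determines $O_y$, $O_z$, $\kappa$, the inside witness $I$ and the state $s$. We add
$$\kappa\cdot T_y[I_y,O_y,s_y]\cdot T_z[I_z,O_z,s_z]$$
to $T_x[I,O,s]$.

For a fixed $O$, each labeling of $V_x$ gives rise to exactly one tuple. By Lemma 4.1, the resulting table is correct. At the root we group the entries by summary, using Lemma 4.2.

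The number of tuples is $n^{O(w)}$ if $\mathcal G=\emptyset$, and $n^{O(w^2)}$ otherwise. Every table entry, and every partial sum formed for it, is a sum of at most $|\Sigma|^n$ products of $O(n^2)$ input values. Every $\kappa$ is a quotient of such products. This gives the claim on bit lengths. ∎

*Proof of Corollary 1.2.* Let $\Sigma$ consist of all sets of terms, where the terms range over the variables and the subterms of $\psi$. The intended label of a vertex is the set of those terms that contain it. Increase $d$ so that it is at least every subscript $j$ in $\psi$.

Whether the label of $v$ agrees with the definitions of the terms depends only on $v$, its label and its profile. We set $\omega_v$ to zero when it does not, and to the prescribed weight when it does. Then the labelings that pass this test at every vertex are in bijection with the tuples $(X_1,\dots,X_k)$.

We index the edge weights by the new labels. This only repeats rows and columns, so it preserves admissibility. For each term in a connectivity or acyclicity atom, we put the set of labels containing that term into $\mathcal G$. Now the summary determines the truth value of every atom. We add the totals of the summaries that satisfy $\psi$. ∎

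## 5 Hardness of partition functions

Fix a nonnegative symmetric algebraic matrix $H$ indexed by $\Sigma$. In this section, constants may depend on $H$, and all computations take place in the number field generated by its entries.

### 5.1 Pinning

**Observation 5.1.** *Let $\mathcal F$ be a family of functions on a finite set that contains the constant $1$ and is closed under products. Call two points equivalent if every function in $\mathcal F$ agrees on them. Then the indicator of each equivalence class is a linear combination of members of $\mathcal F$.*

*Proof.* Fix a point $p$. For every point $q$ not equivalent to $p$, choose $f_q\in\mathcal F$ with $f_q(p)\neq f_q(q)$. The product of the functions $(f_q-f_q(q))/(f_q(p)-f_q(q))$ is the indicator of the class of $p$. ∎

A *pinned graph* has distinct, pairwise nonadjacent vertices $p_a$ for $a\in\Sigma$, called *pins*. For a map $\varphi\colon\Sigma\to\Sigma$, let $Z^\varphi(G)$ be the part of $Z_H(G)$ that comes from labelings with $\sigma(p_a)=\varphi(a)$ for all $a$. Write $Z^*=Z^{\mathrm{id}}$.

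**Lemma 5.2.** *For a pinned graph $G$, the value $Z^*(G)$ is a fixed linear combination of constantly many values $Z_H(G')$. Each $G'$ arises from $G$ by adding constantly many vertices.*

*Proof.* Let $G\cdot F$ be obtained from the disjoint union of pinned graphs $G$ and $F$ by identifying corresponding pins. This graph is simple, and $Z^\varphi(G\cdot F)=Z^\varphi(G)Z^\varphi(F)$.

So Observation 5.1 applies to the functions $\varphi\mapsto Z^\varphi(F)$. Let $\Phi$ be the class of the identity map, and write its indicator as $\sum_ic_iZ^\varphi(F_i)$. By the definition of $\Phi$, we have $Z^\varphi(G)=Z^*(G)$ for every $\varphi\in\Phi$. Therefore
$$\sum_ic_i\,Z_H(G\cdot F_i)=\sum_{\varphi\in\Phi}Z^\varphi(G)=|\Phi|\cdot Z^*(G).\qquad∎$$

It thus suffices to prove our lower bounds for $Z^*$.

For $R\subseteq\Sigma$, put $R^\perp=\{a: H_{ab}>0\text{ for all }b\in R\}$. We call sets of this form *closed*. The map $R\mapsto R^\perp$ reverses inclusion, and it is an involution on the closed sets.

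To *attach* a vertex to $R$ means to make it adjacent to all pins $p_b$ with $b\in R$. In $Z^*$, such a vertex with label $a$ receives the factor
$$D_R(a)=\prod_{b\in R}H_{ab},$$
which is positive exactly when $a\in R^\perp$.

### 5.2 Matrices that are not locally rank one

**Lemma 5.3.** *If $H$ is not locally rank one, then computing $Z^*$ is #P-hard on pinned graphs given with a vertex order of constant width.*

*Proof.* Take rows $a,a'$ and columns $b,b'$ whose four entries are positive and violate the rank-one identity. Put $L=\{b,b'\}^\perp$ and $R=L^\perp$. Then $a,a'\in L$, $b,b'\in R$, $R^\perp=L$, and $H$ is positive on $L\times R$.

**The source problem.** Define a symmetric matrix $M$ on the disjoint union of $L$ and $R$. Its entry between $c\in L$ and $e\in R$ is $1/H_{ce}$, and all other entries are zero. Use the vertex weights $D_R$ on $L$ and $D_L$ on $R$.

The matrix $M$ is not block-rank-one. By Theorem 2.1, its partition function is #P-hard on graphs of some maximum degree $\Delta$. This function is multiplicative over components and vanishes on non-bipartite graphs. On a connected bipartite graph, it is the sum of two terms, one for each choice of the side that is mapped to $L$.

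It therefore suffices to compute $\sum_\sigma h(\sigma)$ for a bipartite graph $F$ with sides $U,U'$ and maximum degree at most $\Delta$. Here $\sigma$ maps $U$ to $L$ and $U'$ to $R$, and
$$h(\sigma)=\prod_{u\in U}D_R(\sigma(u))\ \prod_{v\in U'}D_L(\sigma(v))\ \prod_{uv\in E(F)}\frac1{H_{\sigma(u)\sigma(v)}}.$$

**Complementing.** Let $G$ be the bipartite complement of $F$, with $U$ attached to $R$ and $U'$ attached to $L$. Then
$$Z^*(G)=\sum_\sigma h(\sigma)\Lambda(\sigma),\qquad\text{where}\quad\Lambda(\sigma)=\prod_{u\in U,\ v\in U'}H_{\sigma(u)\sigma(v)}>0 .$$
We have to remove the factor $\Lambda$. Define vectors $\mathbf x(\sigma)$ and $\mathbf y(\sigma)$, indexed by $c\in\Sigma$, by
$$\mathbf x_c=\prod_{u\in U}H_{\sigma(u)c},\qquad \mathbf y_c=\prod_{v\in U'}H_{c\,\sigma(v)}.$$
Then
$$\Lambda(\sigma)=\prod_{v\in U'}\mathbf x_{\sigma(v)}=\prod_{u\in U}\mathbf y_{\sigma(u)}.$$

The first expression shows that $\Lambda$ is unchanged if we relabel $U$ without changing $\mathbf x$. The second shows that it is unchanged if we relabel $U'$ without changing $\mathbf y$. So $\Lambda$ is a function of the pair $(\mathbf x,\mathbf y)$.

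This pair depends only on how often each label occurs on each side. We can thus list its polynomially many values, say $N$ of them, together with the corresponding values of $\Lambda$. Let $z(\mathbf x,\mathbf y)$ be the sum of $h(\sigma)\Lambda(\sigma)$ over the labelings with that pair. It remains to compute these $N$ numbers, since
$$\sum_\sigma h(\sigma)=\sum_{(\mathbf x,\mathbf y)}\frac{z(\mathbf x,\mathbf y)}{\Lambda(\mathbf x,\mathbf y)}.$$

**Probes.** For $\mathbf e\in\mathbb N^\Sigma$, a *probe* of type $\mathbf e$ on $U$ is a new vertex that is adjacent to all of $U$ and is joined to each pin $p_b$ by $\mathbf e_b$ new paths of length two. Summing over the labels of the new vertices multiplies the weight of $\sigma$ by
$$\ell_{\mathbf e}(\mathbf x)=\sum_{c\in\Sigma}g_{\mathbf e}(c)\,\mathbf x_c,\qquad\text{where}\quad g_{\mathbf e}(c)=\prod_{b\in\Sigma}\bigl((H^2)_{cb}\bigr)^{\mathbf e_b}.$$
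A probe on $U'$ likewise multiplies it by $\ell_{\mathbf e}(\mathbf y)$.

The functions $g_{\mathbf e}$ include $1$ and are closed under products. They distinguish $c$ from $c'$ unless these labels have equal rows in $H^2$. Since $H$ is real and symmetric, $H$ and $H^2$ have the same kernel. So such labels also have equal rows in $H$, and then $\mathbf x_c=\mathbf x_{c'}$ and $\mathbf y_c=\mathbf y_{c'}$.

By Observation 5.1, there are constantly many types whose linear forms $\ell_1,\dots,\ell_s$ determine both $\mathbf x$ and $\mathbf y$. Adding $t_i$ probes of the $i$-th type on $U$, and $t'_i$ on $U'$, gives a pinned graph of value
$$\sum_{(\mathbf x,\mathbf y)}z(\mathbf x,\mathbf y)\prod_{i=1}^s\ell_i(\mathbf x)^{t_i}\,\ell_i(\mathbf y)^{t_i'}.$$
The $N$ points $(\ell_i(\mathbf x),\ell_i(\mathbf y))_{i\le s}$ are distinct. On this point set, the indicator of each point is a polynomial of degree less than $N$ in each of the $2s$ coordinates. Hence the $N^{2s}$ queries with $0\le t_i,t'_i<N$ determine all values $z(\mathbf x,\mathbf y)$ in polynomial time.

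**Width.** Order the vertices as follows: the pins, then $U$, then $U'$, and then each probe followed by the middle vertices of its paths. An induced matching across a prefix cut contains

- at most $|\Sigma|$ edges incident with pins;
- at most $\Delta+1$ edges between $U$ and $U'$, since a vertex of $U$ has at most $\Delta$ non-neighbors in $U'$;
- at most one edge between $U$ and a probe, and at most one between $U'$ and a probe;
- at most one edge between a probe and one of its middle vertices.

So the width is at most $|\Sigma|+\Delta+4$. ∎

### 5.3 Matrices that are locally rank one

For a bipartite graph $B$ with sides $U,U'$, let
$$I(B;\xi,\eta)=\sum_J\xi^{|J\cap U|}\eta^{|J\cap U'|},$$
where $J$ ranges over the independent sets of $B$.

**Lemma 5.4.** *Let $H$ be locally rank one but not block-rank-one. Given a bipartite graph $B$ with a vertex order of width $w$, the polynomial $I(B;\xi,\eta)$ is computable in polynomial time from values of $Z^*$ on pinned graphs with vertex orders of width at most $w+|\Sigma|+1$.*

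*Proof.* Suppose that any two rows of $H$ had equal or disjoint supports. By symmetry, the support would then have the block form of Section 1.2, and local rank one would give each block rank one. This is excluded. So there are $a,a',b,b'$ with
$$H_{ab},\ H_{a'b},\ H_{a'b'}>0\qquad\text{and}\qquad H_{ab'}=0 .$$

**Two consecutive bicliques.** Put $R_1=\{a'\}^\perp$ and $L_1=R_1^\perp$. Then $a'\in L_1$. Moreover $L_1\subsetneq\{b\}^\perp$, because $b,b'\in R_1$ and $a\in\{b\}^\perp\setminus L_1$.

Choose a minimal closed set $L_2$ with $L_1\subsetneq L_2\subseteq\{b\}^\perp$, and put $R_2=L_2^\perp$. Then $b\in R_2\subsetneq R_1$.

For $c\in L_2\setminus L_1$, minimality gives $(L_1\cup\{c\})^{\perp\perp}=L_2$. Hence $R_1\cap\{c\}^\perp=R_2$. Call the labels in $L_2\setminus L_1$ on the left, and those in $R_1\setminus R_2$ on the right, *occupied*. We have shown that, for $c\in L_2$ and $e\in R_1$, the entry $H_{ce}$ is zero exactly when both labels are occupied.

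If $H_{ce}$ is not zero, the submatrix in rows $c,a'$ and columns $e,b$ is positive. Local rank one then gives
$$H_{ce}=\alpha_c\beta_e,\qquad\text{where}\quad\alpha_c=H_{cb}>0,\quad\beta_e=H_{a'e}/H_{a'b}>0.$$

**The construction.** Let $n=|V(B)|$ and $t,t'\in\{0,\dots,n\}$. Attach every vertex of $U$ to $R_2$, so that its label lies in $L_2$. Attach every vertex of $U'$ to $L_1$, so that its label lies in $R_1$.

Give each $u\in U$ new neighbors of two kinds:

- $t$ neighbors attached to $L_1$, whose labels lie in $R_1$;
- $2n-t-\deg_B(u)$ neighbors attached to $L_2$, whose labels lie in $R_2$.

Symmetrically, give each $v\in U'$ exactly $t'$ new neighbors attached to $R_2$, and $2n-t'-\deg_B(v)$ new neighbors attached to $R_1$.

Let $u\in U$ have label $c$, and sum over the labels of its new neighbors. A neighbor of the second kind contributes $\alpha_c$ times a positive constant. A neighbor of the first kind contributes $\alpha_c$ times a positive constant, and a further factor $\mu$ if $c$ is occupied, where
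$$\mu=\frac{\sum_{e\in R_2}D_{L_1}(e)\beta_e}{\sum_{e\in R_1}D_{L_1}(e)\beta_e}\in(0,1).$$

A labeling has nonzero weight only if the occupied vertices of $B$ are independent. In that case each edge of $B$ at $u$ also contributes a factor $\alpha_c$ to $u$. Up to a known positive factor that does not depend on $c$, the total weight at $u$ is therefore $D_{R_2}(c)\,\alpha_c^{2n}$, multiplied by $\mu^t$ if $c$ is occupied.

We sum separately over the occupied and the unoccupied labels. The ratio of the two sums is $\lambda\mu^t$, where
$$\lambda=\frac{\sum_{c\in L_2\setminus L_1}D_{R_2}(c)\,\alpha_c^{2n}}{\sum_{c\in L_1}D_{R_2}(c)\,\alpha_c^{2n}}>0$$
depends on neither $u$ nor $t$. The same computation on $U'$ gives constants $\lambda'>0$ and $\mu'\in(0,1)$.

So $Z^*$ of the constructed graph is a known positive multiple of
$$I\bigl(B;\lambda\mu^t,\lambda'(\mu')^{t'}\bigr).$$
These evaluation points form an $(n+1)\times(n+1)$ grid, and we recover the polynomial by interpolation.

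**Width.** List the pins first. Then list the vertices of $B$ in the given order, each followed by its new neighbors. An induced matching across a prefix cut has at most $|\Sigma|$ edges incident with pins, at most $w$ edges of $B$, and at most one other edge. ∎

*Proof of Theorem 1.3.* Item 1 is from [8]. Item 3 follows from Lemmas 5.2 and 5.3. The algorithm in item 2 is Theorem 1.1 with $\mathcal G=\emptyset$.

For the lower bounds in item 2, take a graph $G$ with a vertex order of width $w$. Form a bipartite graph $B$ with vertices $v'\in U$ and $v''\in U'$ for every $v\in V(G)$. Join $u'$ to $v''$ if $u=v$ or $uv\in E(G)$.

Replace each $v$ in the order by $v',v''$. A prefix cut that splits no such pair consists of two copies of a cut of $G$. So the new order has width at most $2w+1$.

For $X\subseteq V(G)$, let $N[X]=X\cup N(X)$. Then
$$I(B;\xi,-1)=\sum_{X\subseteq V(G)}\xi^{|X|}\sum_{Y\subseteq V(G)\setminus N[X]}(-1)^{|Y|}=\sum_{X\text{ dominating}}\xi^{|X|}.$$
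By Lemmas 5.2 and 5.4, Dominating Set thus reduces in polynomial time to computing $Z_H$ on orders of width $2w+O(1)$. Theorem 2.2 gives both lower bounds. ∎

## 6 Hardness of extensions of the logic

*Proof of Theorem 1.4.*

**Edge costs.** After exchanging $b$ and $b'$ if necessary, we have
$$\delta=c_{ab}+c_{a'b'}-c_{ab'}-c_{a'b}<0 .$$
Let $(F,k)$ be an instance of Clique with $2\le k\le|V(F)|$ and $\binom k2\le|E(F)|$. Build a bipartite graph with sides $U=V(F)$ and $U'=E(F)$, joining $u$ to $e$ when $u\notin e$.

List $U$ before $U'$. Every vertex of $U'$ has two non-neighbors in $U$, so this order has width at most $3$.

Mark the two sides by colors. The formula restricts the labels on $U$ to $\{a,a'\}$ and those on $U'$ to $\{b,b'\}$. Let $X\subseteq U$ be the set labeled $a'$ and $Y\subseteq U'$ the set labeled $b'$. The formula also requires $|X|=|U|-k$ and $|Y|=\binom k2$.

The cost of an edge $ue$ is
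$$c_{ab}+(c_{a'b}-c_{ab})[u\in X]+(c_{ab'}-c_{ab})[e\in Y]+\delta\,[u\in X][e\in Y].$$
Vertex costs proportional to the degrees cancel the two linear terms. Up to a known constant, the objective is then $\delta$ times the number of edges between $X$ and $Y$.

It reaches the lower bound $\delta|X||Y|$ exactly when all $\binom k2$ edges in $Y$ lie inside the $k$ vertices of $U\setminus X$. This is possible if and only if $F$ has a clique of size $k$.

**Counting operators.** We reduce from Exact Cover by 3-Sets [12], on a universe of $3k$ elements. By the assumption on $S$, there is an integer $m$ with $k\le m\le k+O(1)$, $m\in S$ and $m-1\notin S$.

Create a vertex for each element and for each triple, and join each triple to the elements that it does not contain. Add $m-k$ padding vertices adjacent to all elements. List the elements last. Every other vertex is nonadjacent to at most three elements, so this order has width at most $4$.

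Using colors for the three kinds of vertices, consider the formula
$$\exists X\ \ X\subseteq\mathbf P_{\mathrm{triple}}\ \wedge\ |X|=k\ \wedge\ \mathbf P_{\mathrm{element}}\cap N_S(X\cup\mathbf P_{\mathrm{pad}})=\emptyset .$$
If $X$ is an exact cover, every element has $m-1$ neighbors in $X\cup\mathbf P_{\mathrm{pad}}$, and the formula holds.

Conversely, suppose that the formula holds for $X$. An uncovered element would have $m\in S$ such neighbors. So the $k$ triples in $X$ cover all $3k$ elements, and they form an exact cover. ∎
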